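\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bX{\mathbb{X}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fO{\mathbf{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\frH{\mathfrak{H}}
\newcommand\ext{\overline{\mathcal{O}}^c}

\begin{document}

\title[The exact range of weights for L\'evy operators]{The exact range of weights for elliptic and parabolic equations with general L\'evy operators on $C^1$ open sets}
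\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equations
$$Lu=f \qquad\text{and}\qquad u_t=Lu+f,$$
with an exterior condition, are well posed in the weighted Sobolev spaces $H^\gamma_{p,\theta}$ on a bounded $C^1$ open set in $\bR^d$. Here $L$ is any L\'evy operator whose symbol satisfies $\operatorname{Re}\Psi(\xi)\approx|\Psi(\xi)|\approx|\xi|^\alpha$. It need not be symmetric or homogeneous, and its L\'evy measure need not have a density. For all admissible orders $\gamma$, both problems are well posed if and only if
$$d-1+\kappa p<\theta<d-1+p-\kappa p,$$
where $\pi\kappa$ is the upper logarithmic mean of $\arg\Psi$ along rays. This also gives the exact range in Bessel potential spaces without weight.

Solvability in this range persists for time-dependent operators which are stable or have vanishing oscillation in time. On the other hand, for every $p$ it fails for some radial kernel which is comparable to $|y|^{-d-\alpha}$ and only measurable in time. No such failure occurs for second-order equations or in the whole space.
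\end{abstract}

\maketitle

\section{Introduction}

This article is about the $L_p$-solvability of the elliptic equation
\begin{equation}\label{ell}
\begin{cases}
Lu(x)=f(x), & x\in\cO,\\
u(x)=g(x), & x\in\ext,
\end{cases}
\end{equation}
and of the parabolic equation
\begin{equation}\label{par}
\begin{cases}
\partial_tu(t,x)=L_tu(t,x)+f(t,x), & (t,x)\in(0,T)\times\cO,\\
u(0,x)=0, & x\in\cO,\\
u(t,x)=g(t,x), & (t,x)\in(0,T)\times\ext.
\end{cases}
\end{equation}
Here $\cO\subset\bR^d$ is a bounded $C^1$ open set, and $L$ and each $L_t$ are L\'evy operators:
\begin{equation}\label{op}
Lu=A^{ij}D_{ij}u+b\cdot Du+\int_{\bR^d}\big(u(\cdot+y)-u-1_{|y|\le1}\,y\cdot Du\big)\,\nu(dy),
\end{equation}
with $A\ge0$, $b\in\bR^d$ and a L\'evy measure $\nu$. The symbol $\Psi$ is defined by $Le^{i\xi\cdot x}=-\Psi(\xi)e^{i\xi\cdot x}$. We only assume that $L$ is elliptic of order $\alpha\in(0,2]$:
\begin{equation}\label{A}
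\operatorname{Re}\Psi(\xi)\ge\Lambda^{-1}|\xi|^\alpha,\qquad |\Psi(\xi)|\le\Lambda|\xi|^\alpha,\qquad\xi\in\bR^d.
\end{equation}
The symbols $\Psi_t$, $t\in\bR$, are measurable in $t$ and satisfy \eqref{A} with the same $\alpha$ and $\Lambda$.

We work in Krylov's spaces $H^\gamma_{p,\theta}(\cO)$, $\gamma,\theta\in\bR$. For $\gamma=0,1,2,\dots$ and $d_x=\operatorname{dist}(x,\partial\cO)$,
$$
\|u\|^p_{H^\gamma_{p,\theta}(\cO)}\approx\sum_{k=0}^\gamma\int_\cO|d_x^kD^ku|^p\,d_x^{\theta-d}\,dx.
$$
The estimate in question for \eqref{ell} is
\begin{equation}\label{est}
\|u\|_{H^{\gamma+\alpha}_{p,\theta-\alpha p/2}(\cO)}\le N\Big(\|f\|_{H^\gamma_{p,\theta+\alpha p/2}(\cO)}+\|g\|_{H^\lambda_{p,\theta-\alpha p/2}(\ext)}\Big).
\end{equation}
Kim and Ryu \cite{KR}, building on \cite{CKR}, proved it and its parabolic version for the fractional Laplacian on $C^{1,1}$ sets when $d-1<\theta<d-1+p$. The model for their result is the second-order theory of Krylov \cite{Kr} and Kim--Krylov \cite{KK}. That theory has the same range of $\theta$, and it covers all elliptic coefficient matrices, measurable in time, on $C^1$ domains. We ask what the non-local theory looks like in this generality.

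The answer depends on a single number. For $M>1$ put
\begin{equation}\label{kappa}
\omega(M):=\limsup_{\varrho\to\infty}\ \sup_{t\in\bR,\,|n|=1}\ \frac1\pi\int_\varrho^{M\varrho}\arg\Psi_t(\xi n)\,\frac{d\xi}\xi,
\qquad
\kappa:=\lim_{M\to\infty}\frac{\omega(M)}{\log M}.
\end{equation}
Since $\omega(M_1M_2)\le\omega(M_1)+\omega(M_2)$, the limit exists and equals the infimum over $M>1$. The function $\arg\Psi_t$ is odd and bounded by $\arccos\Lambda^{-2}$, so $0\le\kappa<1/2$. For symmetric operators $\kappa=0$. Our results are as follows.

\begin{enumerate}
\item[$(i)$] If $L$ does not depend on $t$, each of \eqref{ell} and \eqref{par} is well posed if and only if
\begin{equation}\label{range}
d-1+\kappa p<\theta<d-1+p-\kappa p
\end{equation}
(Theorem \ref{thm main}). The necessity holds for each single operator and each single set $\cO$. The order $\gamma$ ranges over an open interval of length $2\alpha$, and in general no longer interval is possible (Proposition \ref{prop band}).

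\item[$(ii)$] For $1/p-1<\sigma<\alpha+1/p$, the map $L:\tilde H^\sigma_p(\cO)\to H^{\sigma-\alpha}_p(\cO)$ is an isomorphism if and only if $\frac\alpha2+\kappa-1<\sigma-\frac1p<\frac\alpha2-\kappa$ (Corollary \ref{cor}).

\item[$(iii)$] Condition \eqref{range} remains sufficient if $L_t$ is stable and merely measurable in $t$, or if $L_t$ is arbitrary with vanishing oscillation in $t$ (Theorem \ref{thm time}).

\item[$(iv)$] Without such an assumption the result is false, for every $p$, every $\alpha<2$ and every $\cO$. It fails for kernels $a(t,|y|)|y|^{-d-\alpha}$ with $a\approx1$, and the solution with $f=1$ need not even be $O(d_x^\varepsilon)$ (Theorem \ref{thm counter}).
\end{enumerate}

For singular L\'evy measures the pointwise kernel bounds used in \cite{CKR,KR} are not available, and without homogeneity the powers of $d_x$ are no longer barriers. We therefore estimate only averages of the Green operator over Whitney cubes. The main step is to show that survival of the L\'evy process in $\cO$ is almost independent of its displacement on a coarse grid (Lemma \ref{lem coarse}). This reduces the whole $L_p$ estimate to one survival probability, which the Wiener--Hopf factorization determines up to constants. The latter estimate is two-sided, and so it also gives the necessity.

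We next describe earlier work. In the whole space, kernels measurable in $y$ or in $(t,y)$ were treated in \cite{DK,MP}, and general L\'evy measures of order $\alpha$, measurable in $t$, by Dong and Ryu \cite{DR2}. On domains, the closest result is that of Dong and Ryu \cite{DR1}. They consider symmetric stable operators, measurable in $t$, on $C^{1,\tau}$ sets with $\gamma=0$. They reach $d-1<\theta<d-1+p$ on convex sets, and $d-\alpha/2<\theta<d-\alpha/2+\alpha p/2$ otherwise. Remark \ref{rem DR} gives the optimal replacement for the latter range.

Unweighted results go back to the factorization method of Vishik and Eskin \cite{Es}; see \cite{Sh,Gr1,Gr2,AG}. They require a regular homogeneous principal symbol and a boundary smoother than $C^1$. For homogeneous $\Psi$, the numbers $\alpha/2\pm\pi^{-1}\arg\Psi(n)$ are the factorization indices of that theory, and also the boundary exponents found in \cite{DRSV}. Formula \eqref{kappa} is an averaged version of them. For $L=\Delta$, statement $(ii)$ gives the range of Jerison and Kenig \cite{JK} on $C^1$ domains. For the fractional Laplacian on Lipschitz domains, which we do not consider, see \cite{BN,CFR,MY}.

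For symmetric non-homogeneous operators, $C^{\alpha/2}$ boundary regularity is due to Ros-Oton and Weidner \cite{RW} and, under \eqref{A} alone, to Grube and Ros-Oton \cite{GR}. Parabolic equations with H\"older continuous coefficients are treated in \cite{SW}. It is known from \cite{RS} that rough dependence on $x$ can change the boundary exponent; the operators in $(iv)$ do not depend on $x$.

Several of our tools are borrowed. The localization in Section \ref{sec op} follows \cite{CKR,KR,DR1}. Fluctuation theory and Dynkin's formula were used for survival probabilities of symmetric processes in \cite{KMR,BGR}, and \eqref{pruitt} below goes back to Pruitt \cite{Pr}.

\section{Main results}

\subsection{Function spaces}

Throughout, $p\in(1,\infty)$ and $p'=p/(p-1)$. Constants $N$ may depend on $\cO$, the operator and the exponents. They never depend on $t$, $T$, or the scales and functions involved. We write $a\approx b$ if $N^{-1}a\le b\le Na$.

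We use three facts about $\cO$. First,
\begin{equation}\label{vol}
|\{x\in B_\rho(z):d_x<r\}|\le Nr\rho^{d-1},\qquad z\in\bR^d,\quad r,\rho>0.
\end{equation}
Second, let $\tilde d_x$ be the signed distance, positive in $\cO$, and let $n_z$ be the inner unit normal at $z\in\partial\cO$. Then
\begin{equation}\label{flat}
\sup_{z\in\partial\cO}\ \sup_{x\in B_R(z)}|\tilde d_x-(x-z)\cdot n_z|=o(R)\qquad\text{as }R\to0.
\end{equation}
Third, every unit vector $n$ equals some $n_z$, as one sees by minimizing $x\cdot n$ on $\overline\cO$.

For $r>0$ and $\mu\in\bR$, put
$$|v|_{\mu,r}=|v|_{\mu,r;p}:=\|(1-r^2\Delta)^{\mu/2}v\|_{L_p(\bR^d)}.$$
A smooth function $\chi$ is \emph{adapted to the scale $r$} if $|D^k\chi|\le N_kr^{-k}$ for all $k\ge0$. Multiplication by such a function is bounded for $|\cdot|_{\mu,r}$, uniformly in $r$.

Let $\fO$ be $\cO$ or $\ext$, and let $\bS:=\{e^k:k\in\bZ\}$. For $r\in\bS$, let $\eta_r$ be the mollification at scale $r/10$ of the indicator of $\{x\in\fO:d_x>r\}$, and put $\zeta_r:=\eta_r-\eta_{er}$. Then $\zeta_r\ge0$ is adapted to the scale $r$, and $\sum_r\zeta_r=1$ in $\fO$. Inside $\fO$ it is supported in $\{0.9r\le d_x\le3r\}$ and equals $1$ on $\{1.1r\le d_x\le2.4r\}$. The space $H^\mu_{p,\theta}(\fO)$ consists of the distributions on $\fO$ with
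$$
\|u\|^p_{H^\mu_{p,\theta}(\fO)}:=\sum_{r\in\bS}r^{\theta-d}|\zeta_ru|^p_{\mu,r}<\infty.
$$
It is convenient to write
$$
X^{\mu,\sigma}_p(\fO):=H^\mu_{p,d-\sigma p}(\fO),\qquad X^{\mu,\sigma}:=X^{\mu,\sigma}_p(\cO).
$$
Thus the norm of $X_p^{\mu,\sigma}$ is the $\ell_p$ norm of $r^{-\sigma}|\zeta_ru|_{\mu,r}$. By \cite[Propositions 2.2 and 2.4]{Lo}, $C_c^\infty(\fO)$ is dense in $X_p^{\mu,\sigma}(\fO)$, the dual space is $X^{-\mu,-\sigma}_{p'}(\fO)$, and these spaces form a complex interpolation scale in $(\mu,\sigma)$. Since $\cO$ is bounded, $X^{\mu,\sigma}$ shrinks when $\mu$ or $\sigma$ increases.

Given $\theta$, we always set
$$\sigma:=\frac\alpha2+\frac{d-\theta}p.$$
The three spaces in \eqref{est} are then $X^{\gamma+\alpha,\sigma}$, $X^{\gamma,\sigma-\alpha}$ and $X_p^{\lambda,\sigma}(\ext)$. Condition \eqref{range} becomes
\begin{equation}\label{range2}
\alpha-\beta_0-1/p'<\sigma<\beta_0+1/p,\qquad \beta_0:=\alpha/2-\kappa.
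\end{equation}
We call $(\gamma,\theta)$, or $(\gamma,\sigma)$, \emph{admissible} if
\begin{equation}\label{adm}
-1/p'<\sigma<\alpha+1/p\qquad\text{and}\qquad\gamma<\sigma<\gamma+2\alpha.
\end{equation}
The first condition is the one under which $\Delta^{\alpha/2}u$ is defined in \cite{KR}, and it follows from \eqref{range}. The second one is a restriction on $\gamma$ caused by singular L\'evy measures. For the exterior data we require
\begin{equation}\label{lam}
\lambda\ge\gamma,\qquad\lambda>\sigma-\alpha.
\end{equation}

For a distribution $w$ on $\fO$ we define $L_tw:=\sum_{\rho\in\bS}L_t(\zeta_\rho w)|_\cO$, whenever the series converges in $\mathcal D'(\cO)$. If $w$ is a bounded function, this is the usual action on its extension by zero. The next lemma is proved in Section \ref{sec op}.

\begin{lem}\label{lem bdd}
Under \eqref{adm} and \eqref{lam}, $L_t$ is bounded from $X^{\gamma+\alpha,\sigma}$ and from $X_p^{\lambda,\sigma}(\ext)$ into $X^{\gamma,\sigma-\alpha}$, uniformly in $t$.
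\end{lem}

\begin{defn}
Let $\frH^{\gamma+\alpha}_{p,\theta}(T)$ be the space of $u\in L_p((0,T);X^{\gamma+\alpha,\sigma})$ such that $u_t\in L_p((0,T);X^{\gamma,\sigma-\alpha})$ and $u(0)=0$, normed by the sum of the two norms. A solution of \eqref{par} is a $u\in\frH^{\gamma+\alpha}_{p,\theta}(T)$ with $u_t=L_tu+L_tg+f$. A solution of \eqref{ell} is a $u\in X^{\gamma+\alpha,\sigma}$ with $Lu+Lg=f$.
\end{defn}

Non-zero initial data in the trace space can be removed by subtracting an extension, so we do not carry them along.

\subsection{Main results}

\begin{thm}[Time-independent operators]\label{thm main}
Let $L_t=L$ satisfy \eqref{A}, let $T\in(0,\infty)$, and assume \eqref{adm} and \eqref{lam}. The following are equivalent.
\begin{enumerate}[(a)]
\item $d-1+\kappa p<\theta<d-1+p-\kappa p$.
\item Equation \eqref{ell} has a unique solution for all $f\in X^{\gamma,\sigma-\alpha}$ and $g\in X_p^{\lambda,\sigma}(\ext)$.
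\item Equation \eqref{par} has a unique solution for all $f\in L_p((0,T);X^{\gamma,\sigma-\alpha})$ and $g\in L_p((0,T);X_p^{\lambda,\sigma}(\ext))$.
\end{enumerate}
In this case the solution of \eqref{ell} satisfies \eqref{est}, and that of \eqref{par} satisfies
\begin{equation}\label{estpar}
\|u\|_{\frH^{\gamma+\alpha}_{p,\theta}(T)}\le N\Big(\|f\|_{L_p((0,T);X^{\gamma,\sigma-\alpha})}+\|g\|_{L_p((0,T);X_p^{\lambda,\sigma}(\ext))}\Big).
\end{equation}
\end{thm}

For time-dependent operators we consider two conditions.
\begin{enumerate}
\item[(H)] Each $\Psi_t$ is positively homogeneous of degree $\alpha$.
\item[(V)] For each $K>0$,
$$
\lim_{R\to0}\ \sup_t\ \inf_{t'}\ \sup_{|\xi|\le K/R}\ \int_{t-R^\alpha}^t|\Psi_s(\xi)-\Psi_{t'}(\xi)|\,ds=0.
$$
\end{enumerate}
Condition (V) holds if $\Psi_t(\xi)/|\xi|^\alpha$ is uniformly continuous in $t$, uniformly in $\xi$. It also holds if $\Psi_t-\Psi_{t'}$ is uniformly bounded.

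\begin{thm}[Time-dependent operators]\label{thm time}
Assume (H) or (V), together with \eqref{range}, \eqref{adm} and \eqref{lam}. Then statement (c) and estimate \eqref{estpar} hold for $L_t$.
\end{thm}

So the kernel may be rough in $t$ or rough in $|y|$. The next theorem shows that it cannot be rough in both.

\begin{thm}[Kernels measurable in time]\label{thm counter}
Let $\alpha\in(0,2)$ and $T,\varepsilon>0$. In each of the two cases below there are $\delta>0$ and a measurable function $a$, bounded between two positive constants, such that the assertion holds for
$$
L_tu(x)=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\frac{a(t,|y|)}{|y|^{d+\alpha}}\,dy
$$
and all admissible $(\gamma,\theta)$ in the indicated range.

(i) Let $p\ge2$. If $d-1<\theta\le d-1+\alpha(\frac p2-1)+\delta$, then \eqref{par} with $f=1$ and $g=0$ has a unique solution $u$ on $(0,T')$ for each $T'<T$, but no solution on $(0,T)$. Moreover, $u/d_x^\varepsilon$ is unbounded on $(0,T)\times\cO$.

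(ii) Let $p\le2$. If $d-1+p-\alpha(1-\frac p2)-\delta\le\theta<d-1+p$, then statement (c) is false.
\end{thm}

The second condition in \eqref{adm} is also optimal, up to its endpoints.

\begin{prop}\label{prop band}
Let $d\ge2$, $\alpha<2$ and $L=-\sum_{i=1}^d(-D_{ii})^{\alpha/2}$. There is a bounded smooth domain with the following property. If $d-1<\theta<d-1+p$ and $\sigma\notin[\gamma,\gamma+2\alpha]$, then \eqref{est} fails for the solutions with $f\in C_c^\infty(\cO)$ and $g=0$.
\end{prop}

The solutions meant here are those of Theorem \ref{thm main}. By \eqref{green} below, they do not depend on the parameters.

\begin{rem}\label{rem DR}
Take $\gamma=0$ and symmetric stable operators, measurable in $t$, as in \cite{DR1}. On every bounded $C^1$ set, Theorem \ref{thm time} gives solvability for
$$\max\{d-1,\,d-3\alpha p/2\}<\theta<\min\{d-1+p,\,d+\alpha p/2\}.$$
By Theorem \ref{thm main} and Proposition \ref{prop band}, none of the four bounds can be improved, even for elliptic equations on smooth domains. In particular, the convexity assumption in \cite{DR1} cannot simply be dropped.
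\end{rem}

We turn to spaces without weight. Let $\tilde H^s_p(\cO)$ be the space of $u\in H^s_p(\bR^d)$ supported in $\overline\cO$, and let $H^s_p(\cO)$ be the space of restrictions to $\cO$.

\begin{corollary}\label{cor}
Let $L$ satisfy \eqref{A} and let $-1/p'<\sigma<\alpha+1/p$. Then $L:\tilde H^\sigma_p(\cO)\to H^{\sigma-\alpha}_p(\cO)$ is an isomorphism if and only if \eqref{range2} holds. In particular, $L:\tilde H^\alpha_p(\cO)\to L_p(\cO)$ is an isomorphism if and only if $p(\alpha/2+\kappa)<1$.
\end{corollary}

\begin{proof}
Hardy's inequality gives $X^{s,s}=\tilde H^s_p(\cO)$ for $s=0,1,2,\dots$. By \cite{Tr}, the spaces $\tilde H^s_p(\cO)$, $s\ge0$, form a complex interpolation scale with duals $H^{-s}_{p'}(\cO)$, and $\tilde H^s_p(\cO)=H^s_p(\cO)$ for $-1/p'<s<1/p$. Hence $X^{s,s}=\tilde H^s_p(\cO)$ for $s>-1/p'$, and $X^{s,s}=H^s_p(\cO)$ for $s<1/p$. Now apply Theorem \ref{thm main} with $\gamma=\sigma-\alpha$. For $\sigma=\alpha$ the left inequality in \eqref{range2} always holds, because $\beta_0\ge0$ (see after Lemma \ref{lem WH}).
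\end{proof}

The same identification gives the parabolic results in spaces without weight.

\begin{exam}
$(i)$ Under (H), $\kappa=\pi^{-1}\sup|\arg\Psi_t|$. For instance, $\kappa=\pi^{-1}\arctan|b|$ for $L=\Delta^{1/2}+b\cdot D$.

$(ii)$ Let $\alpha<1$ and
$$Lu(x)=\int_{\bR^d}\big(u(x+y)-u(x)\big)\frac{2+\operatorname{sgn}(y^1)\sin\log|y|}{|y|^{d+\alpha}}\,dy.$$
Then $\Psi(e^\pi\xi)=e^{\pi\alpha}\overline{\Psi(\xi)}$, so $\kappa=0$. The asymmetry does not fade at small scales, and yet the full range $d-1<\theta<d-1+p$ is available.
\end{exam}

\begin{rem}
For smooth kernels no restriction on $\gamma$ and $\lambda$ is needed; see Remark \ref{rem smooth}. We do not treat the endpoints $\sigma=\gamma$ and $\sigma=\gamma+2\alpha$, or the additional weight at infinity used for $g$ in \cite{KR}. The exact range for the class of kernels in Theorem \ref{thm counter} remains open.
\end{rem}

\section{Some properties of the operators}\label{sec op}

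In this section only \eqref{A} and \eqref{vol} are used. The facts we need about the whole space are collected in the Appendix.

\begin{lem}\label{lem thin}
Let $r\le\rho$ and $\gamma\le\mu$. Let $\chi$ be adapted to the scale $r$ and supported in a translate of $\{d_x\le Nr\}$. Then
\begin{align}
|\chi v|_{\gamma,r}&\le N(r/\rho)^a|v|_{\mu,\rho}&&\text{if }a<\min\{\mu,1/p\},\label{thin1}\\
|\chi v|_{\gamma,\rho}&\le N(r/\rho)^a|v|_{\mu,r}&&\text{if }a<\min\{-\gamma,1/p'\}.\label{thin2}
\end{align}
\end{lem}

\begin{proof}
The second inequality is the dual of the first. For the first, take a Littlewood--Paley decomposition $v=\sum_\ell v_\ell+w$. Here $\ell$ runs over the numbers $\rho,\rho/2,\dots$ which are at least $r$, $\hat v_\ell$ is supported in $|\xi|\le2/\ell$, and $\hat w$ is supported in $|\xi|\ge1/(2r)$. By Mikhlin's theorem,
$$
\|v_\ell\|_{L_p}\le N(\ell/\rho)^\mu|v|_{\mu,\rho},\qquad|\chi w|_{\gamma,r}\le N|w|_{\mu,r}\le N(r/\rho)^\mu|v|_{\mu,\rho}.
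$$
On a grid of cubes $Q$ of side $\ell$, the inequalities of Sobolev and Bernstein give $\sum_Q\ell^d\sup_Q|\ell^kD^kv_\ell|^p\le N_k\|v_\ell\|_{L_p}^p$. By \eqref{vol}, the support of $\chi$ fills at most the fraction $Nr/\ell$ of each cube. Hence $|\chi v_\ell|_{m,r}\le N(r/\ell)^{1/p}\|v_\ell\|_{L_p}$ for every integer $m\ge0$. Finally, $\sum_\ell(r/\ell)^{1/p}(\ell/\rho)^\mu\le N(r/\rho)^a$.
\end{proof}

\begin{lem}\label{lem far}
Assume \eqref{adm} and \eqref{lam}. Let $\zeta_r$ belong to the partition of $\cO$, and let $w_\rho=\zeta_\rho w$, where $\zeta_\rho$ belongs to the partition of $\fO$. If $\fO=\cO$, assume that $|\log(r/\rho)|\ge2$. Then, for some $\epsilon>0$,
$$
r^{\alpha-\sigma}|\zeta_rL_tw_\rho|_{\gamma,r}\le N\Big(\frac{r\wedge\rho}{r\vee\rho}\Big)^\epsilon\rho^{-\sigma}|w_\rho|_{\lambda,\rho}.
$$
\end{lem}

\begin{proof}
The two supports are at distance at least $(r\vee\rho)/3$. Therefore
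\begin{equation}\label{tail}
\zeta_rL_tw_\rho=\int_{|y|\ge(r\vee\rho)/3}\zeta_r\,w_\rho(\cdot+y)\,\nu_t(dy),
\end{equation}
and by Lemma \ref{lem A1} the domain of integration has measure at most $N(r\vee\rho)^{-\alpha}$.

If $r\le\rho$, apply \eqref{thin1} with $\mu=\lambda$ to the integrand. This gives the claim with $\epsilon=\alpha-\sigma+a$, for any $a<\min\{\lambda,1/p\}$. If $\rho\le r$, apply \eqref{thin2} with the two scales exchanged and with $\chi=1$ near the support of $w_\rho(\cdot+y)$. This gives $\epsilon=\sigma+a$, for any $a<\min\{-\gamma,1/p'\}$. In both cases $\epsilon$ can be made positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem bdd}]
If $\fO=\cO$ and $|\log(r/\rho)|\le1$, estimate $\zeta_rL_tw_\rho$ by Lemma \ref{lem A2}$(i)$. For all other pairs use Lemma \ref{lem far}, with $\lambda=\gamma+\alpha$ when $\fO=\cO$. Young's inequality for sequences finishes the proof.
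\end{proof}

From now on $\bX^{\mu,\sigma}:=L_p(\bR;X^{\mu,\sigma})$, with norm $\|\cdot\|_{\mu,\sigma}$, and $\cH:=\partial_t-L_t$.

\begin{lem}\label{lem reg}
Let $(\gamma,\sigma)$ be admissible, $\lambda\ge\gamma+2\alpha/3$ and $\lambda>\sigma-\alpha$. If $u\in\bX^{\lambda,\sigma}$ and $\cH u\in\bX^{\gamma,\sigma-\alpha}$, then $u\in\bX^{\gamma+\alpha,\sigma}$. Moreover, for every $m$,
\begin{equation}\label{reg}
\|u\|_{\gamma+\alpha,\sigma}\le N\big(\|\cH u\|_{\gamma,\sigma-\alpha}+\|u\|_{-m,\sigma}\big).
\end{equation}
\end{lem}

\begin{proof}
After decreasing $\lambda$ we may assume $\lambda<\gamma+\alpha$. The function $u_r=\zeta_ru$ satisfies, on $\bR\times\bR^d$,
$$
\cH u_r+r^{-\alpha}u_r=\zeta_r\cH u+r^{-\alpha}u_r+\sum_{|\log(r/\rho)|\le1}[\zeta_r,L_t]u_\rho+\sum_{|\log(r/\rho)|\ge2}\zeta_rL_tu_\rho.
$$
Apply Lemma \ref{lem A2}$(iii)$. Estimate the first sum by Lemma \ref{lem A2}$(ii)$ and the second by Lemma \ref{lem far}. Multiplying by $r^{-\sigma}$ and taking the $\ell_p$ norm, we get
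$$\|u\|_{\gamma+\alpha,\sigma}\le N\big(\|\cH u\|_{\gamma,\sigma-\alpha}+\|u\|_{\lambda,\sigma}\big)<\infty.$$
Now \eqref{reg} follows from $\|u\|_{\lambda,\sigma}\le\epsilon\|u\|_{\gamma+\alpha,\sigma}+N_\epsilon\|u\|_{-m,\sigma}$.
\end{proof}

\begin{rem}\label{rem smooth}
Suppose that $\nu_t$ has a density $K_t$ with $|D^kK_t(y)|\le N_k|y|^{-d-\alpha-k}$ for all $k$. Put $R=r\vee\rho$ and cut $K_t$ off smoothly in \eqref{tail}. The resulting convolution maps $|\cdot|_{\mu,R}$ to $|\cdot|_{\mu',R}$ with norm at most $NR^{-\alpha}$, for all $\mu$ and $\mu'$. Hence Lemma \ref{lem far} holds for all $\gamma,\lambda\in\bR$. This lemma is the only source of the restrictions on $\gamma$ and $\lambda$. So for such kernels Theorems \ref{thm main} and \ref{thm time} hold for all $\gamma,\lambda\in\bR$, as in \cite{KR}.
\end{rem}

\section{Representation of solutions and lowest order estimate}

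Let $Z=(Z^t_h)_{h\ge0}$ be the c\`adl\`ag process with independent increments such that
$$
\bE e^{i\xi\cdot Z^t_h}=\exp\Big(-\int_{t-h}^t\Psi_s(\xi)\,ds\Big).
$$
Let $\tau=\tau^{t,x}$ be the exit time of $x+Z^t$ from $\cO$. Define
$$
P^t_hf(x):=\bE[f(x+Z^t_h);\tau>h],\qquad Gf(t,x):=\int_0^\infty P^t_h\big(f(t-h,\cdot)\big)(x)\,dh.
$$
The Markov property reads $P^t_{h+k}=P^t_hP^{t-h}_k$.

A hat denotes the same objects for the symbols $\Psi_{-t}(-\xi)$. This change preserves \eqref{A}, (H), (V) and $\kappa$. By quasi-left-continuity, $\{\tau>h\}$ is almost surely the event that the closure of the path up to time $h$ lies in $\cO$. Reversing the path therefore shows that the adjoint of $P^t_h$ is $\hat P^{h-t}_h$. Thus the adjoint $G^*$ is $\hat G$ with time reversed.

By Lemma \ref{lem A1}$(ii)$ and scaling, the density of $Z_h$ is at most $Nh^{-d/\alpha}$. So $\bP(\tau>h)\le1/2$ for a fixed large $h$, and the Markov property gives $\sup_{t,x}\bE\tau<\infty$. Hence $G1$ and $G^*1$ are bounded, and $G$ is bounded on $L_p(\bR\times\cO)$. Dynkin's formula gives the first of the identities
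\begin{equation}\label{inverse}
G\cH\phi=\phi,\qquad\cH G\phi=\phi,\qquad\phi\in C_c^\infty(\bR\times\cO).
\end{equation}
The second holds in the sense of distributions, being the adjoint of the first one for $\hat G$.

Let $v_R(z):=(1+|z/R|^2)^{\alpha/4}-1$. Then $|L_tv_R|\le NR^{-\alpha}$ by Lemma \ref{lem A1}$(i)$ and scaling. So Dynkin's formula gives, for bounded stopping times $S$,
\begin{equation}\label{dynkin}
\bE v_R(Z_S)\le NR^{-\alpha}\bE S.
\end{equation}
In particular, with $\tau_R:=\inf\{h:|Z_h|\ge R\}$,
\begin{equation}\label{pruitt}
\bP(\tau_R\le S)\le NR^{-\alpha}\bE[S\wedge\tau_R].
\end{equation}

We begin with the half line.

\begin{lem}\label{lem WH}
Let $Y$ be a real L\'evy process whose symbol $\psi$ satisfies \eqref{A}. Let $\mathbf e$ be an independent exponential time with mean $1$, and put $I:=-\inf_{h\le\mathbf e}Y_h$. Then, with constants depending only on $\alpha$ and $\Lambda$,
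$$
\bE e^{-MI}\approx M^{-\alpha/2}\exp\Big(-\frac1\pi\int_1^M\arg\psi(\xi)\,\frac{d\xi}\xi\Big),\qquad M\ge1.
$$
\end{lem}

\begin{proof}
The Wiener--Hopf factorization \cite[Chapter VI, Theorem 5]{Be} gives
$$
-\log\bE e^{-MI}=\int_0^\infty e^{-h}\,\bE\big[1-e^{-MY_h^-}\big]\frac{dh}h.
$$
Put $q=M^\alpha$ and use Lemma \ref{lem A1}$(ii)$. For $h\le1/q$ the expectation on the right is at most $\bE|MY_h|^{\alpha/2}\le N(qh)^{1/2}$. For $h\ge1/q$ it differs from $\bP(Y_h<0)$ by at most $N(qh)^{-1/\alpha}$, by the bound for the density. Hence
$$
-\log\bE e^{-MI}=\int_0^\infty(e^{-h}-e^{-qh})\,\bP(Y_h<0)\,\frac{dh}h+O(1).
$$
Insert the inversion formula $\bP(Y_h<0)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}e^{-h\psi(\xi)}\,\frac{d\xi}\xi$. By \eqref{A}, $\int_0^\infty|\operatorname{Im}e^{-h\psi}|\,\frac{d\xi}\xi\le N$, so Fubini's theorem applies. By Frullani's formula the last displayed integral equals
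$$
\frac12\log q-\frac1\pi\int_0^\infty\big(\arg(q+\psi(\xi))-\arg(1+\psi(\xi))\big)\frac{d\xi}\xi.
$$
Again by \eqref{A},
$$|\arg(q+\psi(\xi))-1_{\xi>M}\arg\psi(\xi)|\le N\min\{\xi^\alpha/q,\ q/\xi^\alpha\},$$
and the same holds with $q=M=1$. Therefore
$$-\log\bE e^{-MI}=\frac\alpha2\log M+\frac1\pi\int_1^M\arg\psi(\xi)\,\frac{d\xi}\xi+O(1).\qedhere$$
\end{proof}

Apply the lemma to $\psi(\xi)=\varrho^{-\alpha}\Psi_t(-\varrho\xi n)$ and use $\bE e^{-MI}\le1$. This gives $\omega(M)\le\frac\alpha2\log M+N$, that is, $\beta_0\ge0$.

\begin{lem}\label{lem surv}
Assume (H) or (V), and let $\beta=0$ or $0<\beta<\beta_0$. Then, for all $t\in\bR$, $x\in\cO$ and $R>0$,
\begin{equation}\label{surv}
\bP(\tau>R^\alpha)\le R^{-\alpha}\bE[\tau\wedge R^\alpha]\le N(d_x/R)^\beta.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\beta>0$. Fix $\beta_1\in(\beta,\beta_0)$ with $2\kappa+\beta_0-\beta_1<1$.

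\textbf{1.} We claim that there is $N_1$ such that, for every $M>2$,
\begin{equation}\label{step}
\limsup_{R\to0}\ \sup_{t\in\bR,\ d_x\le R/M}R^{-\alpha}\bE[\tau\wedge R^\alpha]\le N_1M^{-\beta_1}.
\end{equation}
Take $(R_k,t_k,x_k)$ along which the upper limit is attained. Let $n_k$ be the normal at a boundary point nearest to $x_k$, and put $Y^k_h:=R_k^{-1}n_k\cdot Z^{t_k}_{hR_k^\alpha}$. By \eqref{pruitt}, $\tau_{KR_k}>R_k^\alpha$ outside an event of probability $NK^{-\alpha}$. In that case, for large $k$, \eqref{flat} shows that $Y^k>-2/M$ as long as the process stays in $\cO$. Let $k\to\infty$ and then $K\to\infty$. We find that the left side of \eqref{step} is at most
\begin{equation}\label{half}
\limsup_{k\to\infty}\int_0^1\bP\Big(\inf_{[0,h]}Y^k>-2/M\Big)\,dh.
\end{equation}

Assume (V). Then there are $t_k'$ such that, for all $\xi\in\bR$ and $h\le1$, the characteristic exponent of $Y^k_h$ differs by $o(1)$ from $h\psi_k(\xi)$, where $\psi_k(\xi):=R_k^\alpha\Psi_{t_k'}(\xi n_k/R_k)$. The $\psi_k$ satisfy \eqref{A}, so the corresponding infinitely divisible laws are tight. Along a subsequence, $\psi_k$ thus converges to the symbol $\psi$ of a L\'evy process $Y$. This symbol satisfies \eqref{A}, and $-\frac1\pi\int_1^M\arg\psi\,\frac{d\xi}\xi\le\omega(M)$.

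The finite-dimensional distributions of $Y^k$ on $[0,1]$ converge to those of $Y$. Testing the infimum at finitely many times, we get
$$\limsup_k\bP\Big(\inf_{[0,h]}Y^k>-2/M\Big)\le\bP\Big(\inf_{[0,h]}Y\ge-2/M\Big).$$
By Fatou's lemma and Lemma \ref{lem WH}, along this subsequence \eqref{half} is at most
$$e\,\bP(I\le2/M)\le e^3\,\bE e^{-MI}\le NM^{-\alpha/2}e^{\omega(M)}\le N_1M^{-\beta_1}.$$

Assume (H). At each time the generator of $Y^k$ has a symbol $c\,e^{i\phi\operatorname{sgn}\xi}|\xi|^\alpha$, with $c\ge\Lambda^{-1}$ and $|\phi|\le\pi\kappa$. The Fourier transform of $y_+^{\beta_1}$ is $\Gamma(1+\beta_1)(i\xi+0)^{-1-\beta_1}$. Hence (cf.\ \cite{DRSV}) this generator maps $y_+^{\beta_1}$ to
$$
-\frac c\pi\,\Gamma(1+\beta_1)\Gamma(\alpha-\beta_1)\sin\big(\phi+\pi(\alpha/2-\beta_1)\big)\,y^{\beta_1-\alpha},\qquad y>0.
$$
The angle lies between $\pi(\beta_0-\beta_1)>0$ and $\pi(2\kappa+\beta_0-\beta_1)<\pi$. So this function is at most $-N^{-1}$ on $(0,1)$. Let $S$ be the exit time of $2/M+Y^k$ from $(0,1)$. Dynkin's formula on $(\epsilon,1)$, with $\epsilon\downarrow0$, gives
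$$\bE S+\bP(2/M+Y^k_S\ge1)\le NM^{-\beta_1}.$$
The left side dominates the integral in \eqref{half}. This proves \eqref{step}.

\textbf{2.} Let $d_x\le r$ and $h=(Mr)^\alpha$. By \eqref{dynkin},
$$
\bE[(r+|Z_h|)^\beta;\tau>h]\le N(Mr)^\beta\,\bE\big[1_{\tau>h}+v_{Mr}(Z_{\tau\wedge h})\big]\le N(Mr)^\beta h^{-1}\bE[\tau\wedge h],
$$
with $N$ independent of $M$. By \eqref{step} we can fix first $M$ and then $r_0>0$ so that the right side is at most $r^\beta/2$ whenever $r\le r_0$.

Fix $R\le r_0$ and $\epsilon>0$. Let $K$ be the smallest constant such that
$$\bE[\tau\wedge R^\alpha]\le KR^{\alpha-\beta}(d_x\vee\epsilon)^\beta\qquad\text{for all }t,x.$$
It is finite. Put $r=d_x\vee\epsilon$. If $r\ge R$, the inequality holds with constant $1$. If $r<R$, the Markov property at time $h$ gives
$$
\bE[\tau\wedge R^\alpha]\le h+KR^{\alpha-\beta}\,\bE[(r+|Z_h|)^\beta;\tau>h]\le(M^\alpha+K/2)R^{\alpha-\beta}r^\beta.
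$$
Thus $K\le2M^\alpha$. Letting $\epsilon\to0$ proves \eqref{surv} for $R\le r_0$. For $R>r_0$ it is enough to note that $\bE\tau\le\bE[\tau\wedge r_0^\alpha]+N\bP(\tau>r_0^\alpha)\le Nd_x^\beta$.
\end{proof}

For the rest of this section we assume that \eqref{surv} holds for $Z$ and $\hat Z$, with some $\beta\in[0,\alpha/2]$. Put $\cO_r:=\{x\in\cO:d_x<4r\}$. The next lemma takes the place of a Dirichlet heat kernel estimate.

\begin{lem}\label{lem coarse}
Let $h=R^\alpha$ and $w(r):=(1\wedge\frac rR)^\beta$. For all $r,\rho>0$ and every cube $Q$ of side $\rho$,
$$
\int_{\cO_r}P^t_h1_{Q\cap\cO_\rho}\,dx\le N\,W\,r\rho^d,\qquad W:=\frac{w(r)w(\rho)}{r\vee\rho\vee R}.
$$
\end{lem}

\begin{proof}
\textbf{1.} We first show that, for every cube $Q$ of side $\ell\ge R$,
\begin{equation}\label{star}
\int_{\cO_r}P^t_h1_Q\,dx\le Nw(r)\,r\ell^{d-1}.
\end{equation}
For $k\in\bZ^d$ and $0<s\le h$, put $Q_k:=R(k+[0,1)^d)$ and
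$$
F_k(s):=\sup_{x\in\cO_r}\bP(\tau^{t,x}>s,\ Z_s^t\in Q_k),\qquad F:=\sum_kF_k.
$$
The probability is lower semicontinuous in $x$, so $F_k$ is measurable. Since $Z$ does not depend on $x$, we have $F\le1$.

Let $\phi_k\ge1_{Q_k}$ be the translates of one bump function adapted to the scale $R$, with $\phi_k$ supported in the triple of $Q_k$. If $\phi_k(0)=0$, Dynkin's formula gives
$$
\bP(\tau>s,Z_s\in Q_k)\le\bE\phi_k(Z_{\tau\wedge s})\le\int_0^s\sum_jF_j(s')\sup_{Q_j}|L_{t-s'}\phi_k|\,ds'.
$$
By \eqref{A1}, $\sum_k\sup_{Q_j}|L_{t-s'}\phi_k|\le N/h$. For the boundedly many $k$ with $\phi_k(0)\ne0$ we use \eqref{surv}. Taking the supremum over $x$ and then summing over $k$, we get
$$
F(s)\le N(r^\alpha/s)^{\beta/\alpha}+\frac Nh\int_0^sF(s')\,ds'.
$$
Since $\beta<\alpha$, Gronwall's inequality and $F\le1$ give $F(h)\le Nw(r)$. On $\cO_r$ we have $P^t_h1_Q\le\sum_kF_k(h)1_{Q-Q_k}$, and the difference set $Q-Q_k$ is a cube of side at most $2\ell$. So \eqref{star} follows from \eqref{vol}.

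\textbf{2.} If $\rho$ is the largest of $r,\rho,R$, the lemma follows from \eqref{star}. By duality and \eqref{surv} for $\hat Z$,
\begin{equation}\label{mass}
\int_\cO P^t_h1_{Q\cap\cO_\rho}\,dx=\int_{Q\cap\cO_\rho}\hat P^{h-t}_h1\,dx\le Nw(\rho)\rho^d.
\end{equation}
This proves the lemma if $r$ is the largest.

Let $R$ be the largest. Split the time interval into three equal parts and ignore the killing in the middle one. Then $P^t_h1_{Q\cap\cO_\rho}\le P^t_{h/3}V$, where
$$V(x)=\bE v\big(x+Z^{t-h/3}_{h/3}\big),\qquad v=P^{t-2h/3}_{h/3}1_{Q\cap\cO_\rho}.$$
By Lemma \ref{lem A1}$(ii)$ and \eqref{mass},
$$\sum_k\sup_{Q_k}V\le NR^{-d}\|v\|_{L_1}\le NR^{-d}w(\rho)\rho^d.$$
It remains to apply \eqref{star}, with $h/3$ in place of $h$, to each $Q_k$.
\end{proof}

\begin{lem}\label{lem zero}
Let $\alpha-\beta-1/p'<\sigma<\beta+1/p$, and let $m>d$ be an integer. Then
$$\|Gf\|_{-m,\sigma}\le N\|f\|_{m,\sigma-\alpha},\qquad f\in C_c^\infty(\bR\times\cO).$$
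\end{lem}

\begin{proof}
Let $v\in C_c^\infty(\cO_\rho)$ and $\phi\in C_c^\infty(\cO_r)$. Let $Q$ and $Q'$ run over grids of cubes of sides $\rho$ and $r$, and put $v_Q=\sup_Q|v|$ and $\phi_{Q'}=\sup_{Q'}|\phi|$. By Sobolev's inequality,
$$\rho^d\sum v_Q^p\le N|v|^p_{m,\rho},\qquad r^d\sum\phi_{Q'}^{p'}\le N|\phi|^{p'}_{m,r;p'}.$$
Put $k(Q',Q)=\int_{Q'\cap\cO_r}P^t_h1_{Q\cap\cO_\rho}\,dx$. Lemma \ref{lem coarse}, for $P$ and for $\hat P$, gives $\sum_{Q'}k\le NWr\rho^d$ and $\sum_Qk\le NW\rho r^d$. By H\"older's inequality,
$$
|(P^t_hv,\phi)|\le\sum_{Q,Q'}k(Q',Q)\,v_Q\phi_{Q'}\le NWr^{1/p}\rho^{1/p'}|v|_{m,\rho}\,|\phi|_{m,r;p'}.
$$
Consequently $|\zeta_rP^t_hv|_{-m,r}\le NWr^{1/p}\rho^{1/p'}|v|_{m,\rho}$.

The range of $\sigma$ is not empty, so $\beta<\alpha<1+2\beta$. Therefore
$$\int_0^\infty W\,dh\le N(r\wedge\rho)^\beta(r\vee\rho)^{\alpha-1-\beta}.$$
Take $v=\zeta_\rho f(t-h,\cdot)$ and use Minkowski's inequality in $t$. We obtain
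$$
r^{-\sigma}\big\||\zeta_rGf|_{-m,r}\big\|_{L_p(\bR)}\le N\sum_{\rho\in\bS}c(r,\rho)\,\rho^{\alpha-\sigma}\big\||\zeta_\rho f|_{m,\rho}\big\|_{L_p(\bR)}.
$$
Here $c(r,\rho)=(r/\rho)^{\beta+1/p-\sigma}$ for $r\le\rho$, and $c(r,\rho)=(\rho/r)^{\sigma-\alpha+\beta+1/p'}$ for $\rho\le r$. Both exponents are positive, so Young's inequality proves the lemma.
\end{proof}

\section{Proof of main results}

Passing to the adjoint problem replaces $(p,\gamma,\sigma)$ by
\begin{equation}\label{dual}
(p',\ -\gamma-\alpha,\ \alpha-\sigma).
\end{equation}
This preserves admissibility and exchanges the two inequalities in \eqref{range2}.

We first solve the equation for $t\in\bR$. Let $\frH$ be the space of $u\in\bX^{\gamma+\alpha,\sigma}$ with $u_t\in\bX^{\gamma,\sigma-\alpha}$. Truncating $\sum_r\zeta_ru$, cutting off in $t$ and mollifying shows that $C_c^\infty(\bR\times\cO)$ is dense in $\frH$.

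Call $f$ \emph{regular} if it vanishes for large $|t|$ and is bounded together with all its derivatives in $x$. By \eqref{vol} and $\sigma-\alpha<1/p$, a regular $f$ belongs to every $\bX^{m,\sigma-\alpha}$. It is a limit of test functions simultaneously in this space and in $L_p(\bR\times\cO)$.

\begin{lem}\label{lem line}
Assume (H) or (V), together with \eqref{range2} and \eqref{adm}. Then $\cH:\frH\to\bX^{\gamma,\sigma-\alpha}$ is an isomorphism, and $\cH^{-1}f=Gf$ for regular $f$.
\end{lem}

\begin{proof}
Choose $\beta$ as in Lemma \ref{lem surv} with $\alpha-\beta-1/p'<\sigma<\beta+1/p$. Fix an integer $m>d+|\gamma|+2$. Let $f\in C_c^\infty(\bR\times\cO)$ and $u=Gf$, so that $\cH u=f$ by \eqref{inverse}.

\textbf{1.} We show that $u\in\bX^{\gamma+\alpha,\sigma}$. Fix $\sigma_1$ with $\max\{\sigma,0\}<\sigma_1<\beta+1/p$. We know that $u\in\bX^{0,0}$, and Lemma \ref{lem zero} gives $u\in\bX^{-m,\sigma_1}$. Put
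$$\vartheta=\frac{\alpha}{3(\sigma_1+m)},\qquad s_0=0,\qquad s_{k+1}=(1-\vartheta)s_k+\vartheta\sigma_1.$$
If $u\in\bX^{s_k,s_k}$, interpolation gives $u\in\bX^{s_{k+1}-\alpha/3,\,s_{k+1}}$. Lemma \ref{lem reg}, with the admissible pair $(s_{k+1}-\alpha,s_{k+1})$, then gives $u\in\bX^{s_{k+1},s_{k+1}}$. Since $s_k\to\sigma_1$, we conclude that $u\in\bX^{\sigma,\sigma}$. This is enough if $\gamma+\alpha\le\sigma$. Otherwise, three more applications of Lemma \ref{lem reg} with fixed $\sigma$ raise the first index to $\gamma+\alpha$.

\textbf{2.} By \eqref{reg} and Lemma \ref{lem zero}, $\|Gf\|_{\gamma+\alpha,\sigma}\le N\|f\|_{m,\sigma-\alpha}$. The same bound holds for $G^*$ with the parameters \eqref{dual}, and its dual form is
$$\|Gf\|_{-m,\sigma}\le N\|f\|_{\gamma,\sigma-\alpha}.$$
Using \eqref{reg} once more, and Lemma \ref{lem bdd} for $u_t$, we get $\|Gf\|_\frH\le N\|f\|_{\gamma,\sigma-\alpha}$.

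Hence $G$ extends to a bounded right inverse of $\cH$. Since $G$ is bounded on $L_p(\bR\times\cO)$, the extension agrees with $G$ on regular functions. If $\phi$ is a test function, then $\cH\phi$ is regular. So by \eqref{inverse} and density, the extension is also a left inverse.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm time}]
By Lemma \ref{lem bdd} we can absorb $L_tg$ into $f$, so let $g=0$. If $f$ vanishes for $t<t_0$, then so does $\cH^{-1}f$. This is clear for test functions and follows in general by density. Extending $f$ by zero outside $(0,T)$ thus gives a solution which satisfies \eqref{estpar}.

Let $u$ be a solution with $f=0$. Extend it by zero for $t<0$, and then evenly about $t=T$. The extension lies in $\frH$, and $\cH u=0$ for $t<T$. Hence $u=0$ for $t<T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm main}]
\textbf{1.} \emph{Sufficiency.} Assume (a). Condition (V) holds trivially, so (c) and \eqref{estpar} follow from Theorem \ref{thm time}.

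Let $0\le\chi\in C_c^\infty(\bR)$ equal $1$ on $(0,2)$, and put $\chi_k=\chi(\cdot/k)$. Apply Lemma \ref{lem line} to $\chi_k(t)u(x)$ and let $k\to\infty$. This gives $\|u\|_{X^{\gamma+\alpha,\sigma}}\le N\|Lu\|_{X^{\gamma,\sigma-\alpha}}$. The same holds for the adjoint of $L$, so $L$ is an isomorphism. Together with Lemma \ref{lem bdd} this proves (b) and \eqref{est}.

We also record that
\begin{equation}\label{green}
-L^{-1}\phi=\int_0^\infty P_h\phi\,dh,\qquad\phi\in C_c^\infty(\bR^d).
\end{equation}
Indeed, $u=-L^{-1}\phi$ satisfies $\chi_ku=G(\chi_k\phi)+\cH^{-1}(\chi_k'u)$. Average this over $t\in(k,2k)$. The first term tends to the right side of \eqref{green}, and the second is $O(1/k)$ in $X^{\gamma+\alpha,\sigma}$.

\textbf{2.} \emph{Reduction of the necessity.} Assume (b) or (c). By the open mapping theorem, the solution operator for $g=0$ is bounded. Its adjoint is a bounded solution operator for $L^*$ with the parameters \eqref{dual}. In case (c) one sees this by testing with functions in $C_c^\infty((0,T]\times\cO)$ and reversing time. Below we only use the existence of a bounded solution operator. So it suffices to reach a contradiction from
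$$\sigma\ge\beta_0+1/p.$$

Let $|n|=1$, choose $z\in\partial\cO$ with $n_z=n$, and let $R\in\bS$ be small. Take $0\le\phi\in C_c^\infty(B_{5R}(z))$, adapted to the scale $R$ and equal to $1$ on $B_{4R}(z)$. By \eqref{vol} and $\sigma-\alpha<1/p$, we have $\|\phi\|_{X^{\gamma,\sigma-\alpha}}\le NR^{d/p+\alpha-\sigma}$. We claim that there is a function $U$ with
\begin{equation}\label{U}
U\ge\int_0^{R^\alpha}P_h\phi\,dh,\qquad\|U\|_{X^{\gamma+\alpha,\sigma}}\le NR^{d/p+\alpha-\sigma}.
\end{equation}
For a suitable $c>0$, the pair $(\gamma-c,\sigma-c)$ is admissible and satisfies \eqref{range2}. It defines a larger solution space, in which we know that solutions are unique. In case (b), the solution of $LU=-\phi$ is therefore given by \eqref{green}, and it satisfies \eqref{U}. In case (c), the solution for $f=1_{(0,2R^\alpha)}(t)\phi(x)$ is $Gf$, and we take $U=Gf(t,\cdot)$ for a suitable $t\in(R^\alpha,2R^\alpha)$.

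\textbf{3.} \emph{A lower bound for $U$.} Put $S=\tau\wedge R^\alpha$. By \eqref{pruitt}, for $x\in\cO\cap B_{3R}(z)$,
$$\bE S\le\bE[S\wedge\tau_R]+R^\alpha\bP(\tau_R\le S)\le N\bE[S\wedge\tau_R]\le NU(x).$$
Let $I$ be the variable of Lemma \ref{lem WH} for $Y_h=R^{-1}n\cdot Z_{hR^\alpha}$. Fix an integer $J$. From here on $N$ does not depend on $J$, and $o(1)$ refers to $R\to0$ with $J$ fixed, uniformly in $n$. For $r=e^{-j}R$ with $0\le j\le J$, put
$$E_r:=\{x\in B_{3R}(z):1.5r<(x-z)\cdot n<2r\}.$$
Then $|E_r|\approx rR^{d-1}$, and $\zeta_r=1$ on $E_r$ if $R$ is small. Using \eqref{flat} and \eqref{pruitt} as in the derivation of \eqref{half}, we get for $x\in E_r$
$$
R^{-\alpha}\bE S\ge\int_0^1\bP\Big(\inf_{[0,h]}Y>-e^{-j}\Big)dh-o(1)\ge\bP(I<e^{-j})-o(1).
$$
On the other hand,
$$\int_{E_r}U\,dx\le(\zeta_rU,\zeta_r\phi)\le N|\zeta_rU|_{\gamma+\alpha,r}\,(rR^{d-1})^{1/p'}.$$
Combine these three inequalities with \eqref{U} and $\sigma-1/p\ge\beta_0$. For all $R\le R(J)$ and all $n$, we obtain
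\begin{equation}\label{sum}
\sum_{j=0}^J\big(e^{j\beta_0}\,\bP(I<e^{-j})\big)^p\le N.
\end{equation}

\textbf{4.} \emph{The contradiction.} We have
$$\bE e^{-e^jI}\le\bP(I<e^{-j})+\sum_{i=1}^j\exp(-e^{i-1})\,\bP(I<e^{i-j})+\exp(-e^j).$$
By Young's inequality, \eqref{sum} therefore holds with $\bE e^{-e^jI}$ in place of $\bP(I<e^{-j})$. Put
$$
\Phi(\varrho,j):=\exp\Big(-\kappa j-\frac1\pi\int_\varrho^{e^j\varrho}\arg\Psi(\xi n)\,\frac{d\xi}\xi\Big).
$$
By Lemma \ref{lem WH}, $\sum_{j=0}^J\Phi(\varrho,j)^p\le N$ for all $\varrho\in\bS$ with $\varrho\ge1/R(J)$. In particular each term is bounded, and so
$$\Phi(\varrho,J)=\Phi(\varrho,j)\,\Phi(e^j\varrho,J-j)\le N\Phi(\varrho,j).$$
Summing the $p$-th powers over $j$ gives $\Phi(\varrho,J)\le NJ^{-1/p}$. Since $\arg\Psi$ is bounded, the restriction $\varrho\in\bS$ can be dropped. Since $n$ is arbitrary and $\arg\Psi$ is odd, we arrive at
$$\exp\big(\omega(e^J)-\kappa J\big)\le NJ^{-1/p}.$$
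But $\omega(e^J)\ge\kappa J$ for every $J$. This is a contradiction for large $J$, and the theorem is proved.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm counter}]
Part $(ii)$ follows from part $(i)$ for $p'$. Indeed, reverse the kernel in time. If (c) held for it, then as in Step 2 above the adjoint problem with $f=1$ would be solvable with the parameters \eqref{dual}. The dual weight $\theta'$ is given by $\frac{\theta-d+1}p+\frac{\theta'-d+1}{p'}=1$, and it lies in the range of $(i)$ if $\delta$ is small.

We prove $(i)$. The idea is to push the process away from the boundary by jumps whose timing is arranged along a Cantor set.

\textbf{1.} \emph{The kernel.} By \eqref{flat} there are $\ell_0>0$ and $c_0=c_0(d)\in(0,1)$ with the following property. Let $x\in\cO$ and $\ell\le\ell_0$, and let $y$ be uniformly distributed on $\{\ell\le|y|\le2\ell\}$. Then $\tilde d_{x+y}\ge\ell/4$ with probability at least $c_0$.

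Put $c=c_0/16$, fix an integer $K\ge4c^{-p}$, and let $\eta=100^{-K}/8$. Choose $M\in\bS$ so large that
$$
M\ge200K\cdot100^K,\quad M^\alpha\ge2K,\quad cM^\varepsilon\ge2,\quad M^{-1}\le\ell_0,\quad3M^{-\alpha}\le T.
$$
Define $\delta$ by $M^\delta=2$, and put $R_j=M^{-j}$.

An \emph{interval of level $j$} has length $R_j^\alpha$. We cut it into $K$ equal blocks, numbered from right to left. Each block consists of an interval of level $j+1$ at its right end and a remainder, which we call a \emph{window of level $j$}. A window of level $j$ has length at least $R_j^\alpha/(2K)$. For each $k\ge1$ we start from the interval $\cI_k=[T-2R_k^\alpha,T-R_k^\alpha]$ of level $k$, and we construct in it the windows of levels $k,\dots,J_k$. The numbers $J_k$ will be chosen in Step 3. All these windows are disjoint.

Outside the windows let $\nu_t=a_0|y|^{-d-\alpha}dy$, where $a_0\in(0,1)$ is small. On the window $V$ in the $i$-th block of an interval of level $j$, add to this measure $|V|^{-1}$ times the uniform distribution on $\{\ell\le|y|\le2\ell\}$, where $\ell=100^{-i}R_j$. Then $a_0\le a\le NK$. The process $Z$, which runs backward in $t$, is the sum of a stable process and of independent extra jumps. The number of extra jumps in each window is Poisson with mean $1$. By \eqref{pruitt} and scaling we can fix $a_0$ so that, for every $j$, with probability at least $1/2$ the stable part moves less than $\eta R_{j+1}/2$ during a time $R_j^\alpha$.

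Only finitely many windows meet $(0,T')$ if $T'<T$. After deleting the others, (V) holds and $\kappa=0$. By Theorem \ref{thm time} and Lemma \ref{lem line}, the unique solution on $(0,T')$ with $f=1$ is
$$u(t,x)=\bE[\tau^{t,x}\wedge t].$$

\textbf{2.} \emph{One level.} Let $V$ be a window of level $j$, with jump size $\ell$, in an interval $\cI$ of level $j$. Start the process at a time in the closed right half of $V$, from a point $x\in\cO$ with $d_x\ge\eta R_{j+1}$. We claim that, with probability at least $c$, it reaches the left end of $\cI$ without leaving $\cO$, and is then at distance at least $\eta R_j$ from $\partial\cO$. Consider three independent events.
\begin{itemize}
\item The stable part moves less than $\eta R_{j+1}/2$ in $\cI$. This has probability at least $1/2$.
\item The rest of $V$ contains exactly one extra jump $y$, and $\tilde d_{x+y}\ge\ell/4$. This has probability at least $c_0/4$.
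\item The extra jumps in $\cI$ to the left of $V$ have total length at most $\ell/16$. The expected total length is at most $2\ell/99+R_j\sum_{l\ge1}(K/M)^l\le\ell/32$. So this has probability at least $1/2$.
\end{itemize}
On their intersection the process stays within $d_x/2$ of $x$ before the jump $y$. Afterwards it stays within $\ell/8$ of $x+y$, because $\eta R_j\le\ell/8$. This proves the claim.

\textbf{3.} \emph{Iteration.} Inside $\cI_k$, the left end of an interval of level $j>k$ is the right end of a window of level $j-1$. So the claim can be iterated by the Markov property. By \eqref{pruitt}, at the left end of $\cI_k$ we have $u\ge c_k$ on $\{d_x\ge\eta R_k\}$, with $c_k\in(0,1)$ independent of $J_1,J_2,\dots$. Write $J=J_k$ and $r=R_J$. We obtain
$$u(t,x)\ge c_kc^J$$
whenever $x\in\operatorname{supp}\zeta_r$ and $t$ lies in the right half of a window of level $J$ in $\cI_k$. These times have total length at least $K^{J-k}r^\alpha/4$. For each of them, testing $\zeta_ru$ with $\zeta_r$ gives $|\zeta_ru|_{\gamma+\alpha,r}\ge N^{-1}c_kc^Jr^{1/p}$. The assumption on $\theta$ says that $1+\alpha-\sigma p\le\delta$. Hence
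$$
\int_{\cI_k}\|u\|^p_{X^{\gamma+\alpha,\sigma}}\,dt\ge N^{-1}c_k^pK^{-k}(Kc^p)^Jr^{1+\alpha-\sigma p}\ge N^{-1}c_k^pK^{-k}2^J.
$$
At the same points, $u/d_x^\varepsilon\ge N^{-1}c_k2^J$. Choose $J_k\ge k$ with $c_k^pK^{-k}2^{J_k}\ge k$. Then $u\notin L_p((0,T);X^{\gamma+\alpha,\sigma})$ and $u/d_x^\varepsilon$ is unbounded. A solution on $(0,T)$ would coincide with $u$ on every $(0,T')$, so there is none.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop band}]
Take a bounded smooth domain such that $\cO\cap B_1(0)=B_1(0)\cap\{x^d>0\}$ and $B_1(3e_1)\subset\cO$. Suppose that \eqref{est} holds. By the duality \eqref{dual} we may assume $\sigma<\gamma$.

We may also assume $\sigma<1/p$. Indeed, choose $\sigma_0<1/p$ in the range \eqref{range2}. The estimate holds for the pairs $(\sigma_0-\epsilon,\sigma_0)$ with small $\epsilon>0$. Complex interpolation between such a pair and $(\gamma,\sigma)$ produces a pair with both properties. Now fix $a$ with $\sigma<a<\min\{\gamma,1/p\}$.

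Write $x=(x',x^d)$ and let $r$ be small. Let $F\ge0$ be adapted to the scale $r$, supported in $\{|x'|<1/2,\ r<x^d<6r\}$, and equal to $1$ on $\{|x'|<1/4,\ 2r<x^d<5r\}$. Put $u=-L^{-1}(r^{-\alpha}F)$. Then \eqref{est} gives $\|u\|_{X^{\gamma+\alpha,\sigma}}\le Nr^{1/p-\sigma}$. By \eqref{green} and \eqref{pruitt}, $u\ge0$ everywhere and $u\ge N^{-1}$ on $\{|x'|<1/5,\ 3r<x^d<4r\}$.

Take $\phi_1,\phi_2\in C_c^\infty(B_1(3e_1))$ with values in $[0,1]$, such that $\phi_1=1$ on $B_{1/2}(3e_1)$ and $\phi_2=1$ near $\operatorname{supp}\phi_1$. Since $Lu=0$ in $B_1(3e_1)$,
$$
v:=-\phi_1L(\phi_2u)=\phi_1\int\big((1-\phi_2)u\big)(\cdot+y)\,\nu(dy)\ge0.
$$
The first expression gives $\|v\|_{H^\gamma_p(\bR^d)}\le Nr^{1/p-\sigma}$. In the second, the jumps along $e_1$ give $v\ge N^{-1}$ on $3e_1+\{|x'|<1/10,\ 3r<x^d<4r\}$. By \eqref{thin2} with $p'$ in place of $p$, $\|F\|_{H^{-\gamma}_{p'}(\bR^d)}\le Nr^{a+1/p'}$. Therefore
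$$N^{-1}r\le\big(v,F(\cdot-3e_1)\big)\le Nr^{1+a-\sigma},$$
which is false for small $r$.
\end{proof}

\appendix
\section{Auxiliary results}

The class of symbols satisfying \eqref{A} is invariant under averaging and under the rescaling $\Psi\mapsto r^\alpha\Psi(\cdot/r)$. In particular, part $(ii)$ of the next lemma applies to the law of $h^{-1/\alpha}Z^t_h$.

\begin{lem}\label{lem A1}
Let $L$ be given by \eqref{op} and satisfy \eqref{A}. The following hold with bounds depending only on $d$, $\alpha$ and $\Lambda$.

(i) We have $|A|+|b|+\int(1\wedge|y|^2)\,\nu(dy)\le N$ and $\nu(\{|y|\ge r\})\le Nr^{-\alpha}$ for $r>0$. If $\alpha<2$, then $A=0$. Moreover,
\begin{equation}\label{A1}
\|Lv\|\le Nr^{-\alpha}\big(\|v\|+r\|Dv\|+r^2\|D^2v\|\big)
\end{equation}
for each of the norms $\int\sup_{B_r(x)}|v|\,dx$ and $\int(1+|x|/r)^{\alpha/2}|v|\,dx$.

(ii) The law with characteristic function $e^{-\Psi}$ equals $\varphi*\Pi$. Here $\varphi$ is a probability density in a bounded subset of the Schwartz class, and $\Pi$ is a probability measure with $\int|x|^{\alpha/2}\,\Pi(dx)\le N$.
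\end{lem}

\begin{proof}
$(i)$ Integrating $\operatorname{Re}\Psi=A\xi\cdot\xi+\int(1-\cos\xi\cdot y)\,\nu(dy)$ over the unit ball bounds $A$ and $\int(1\wedge|y|^2)\,\nu(dy)$. Then $\operatorname{Im}\Psi$ bounds $b$. The rescaled symbol has the matrix $r^{\alpha-2}A$ and the L\'evy measure $r^\alpha\nu(r\,\cdot)$. This gives the next two claims. In particular $\int_{|y|>1}|y|^{\alpha/2}\,\nu(dy)\le N$. Now \eqref{A1} follows from Taylor's formula if $r=1$, and by rescaling in general.

$(ii)$ Let $\Pi$ be the compound Poisson law of the jumps with $|y|>1$, and let $\Psi_0$ be the remaining part of the symbol. The moment bound holds because $|x|^{\alpha/2}$ is subadditive. By $(i)$, $\operatorname{Re}\Psi_0\ge\Lambda^{-1}|\xi|^\alpha-N$ and $|D^k\Psi_0|\le N_k(1+|\xi|)$ for $k\ge1$. So $e^{-\Psi_0}$ is bounded in the Schwartz class.
\end{proof}

Parts $(i)$ and $(iii)$ of the next lemma are essentially due to Dong and Ryu \cite{DR2}. We include short proofs, since \eqref{A} also allows a drift when $\alpha=1$, and the case $\alpha=2$.

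\begin{lem}\label{lem A2}
Let $\gamma\in\bR$ and $r>0$, and let $\chi$ be adapted to the scale $r$.

(i) $|L_tv|_{\gamma,r}\le Nr^{-\alpha}|v|_{\gamma+\alpha,r}$.

(ii) $|[\chi,L_t]v|_{\gamma,r}\le Nr^{-\alpha}|v|_{\gamma+2\alpha/3,r}$.

(iii) If $v\in L_p(\bR;H^{-m}_p(\bR^d))$ for some $m$ and $v_t-L_tv+r^{-\alpha}v=F$, then
$$\int_\bR|v|^p_{\gamma+\alpha,r}\,dt\le Nr^{\alpha p}\int_\bR|F|^p_{\gamma,r}\,dt.$$
\end{lem}

\begin{proof}
By rescaling we take $r=1$. In $(i)$ and $(iii)$ we may also take $\gamma=0$.

$(i)$ A dyadic partition of unity gives $\Psi_t(\xi)|\xi|^{-\alpha}=\sum_{j\in\bZ}\hat k_j(2^{-j}\xi)$, where each $k_j$ is a rescaled operator applied to one fixed Schwartz function. By \eqref{A1}, $\int(1+|x|)^{\alpha/2}(|k_j|+|Dk_j|)\,dx\le N$. Hence the kernel $k$ of this bounded multiplier satisfies
$$\int_{|x|>2|y|}|k(x-y)-k(x)|\,dx\le N\sum_j\min\{2^j|y|,(2^j|y|)^{-\alpha/2}\}\le N.$$
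So it is an $L_p$ multiplier, by the Calder\'on--Zygmund theorem \cite[Chapter I]{St}.

$(ii)$ We have
$$
L(\chi v)-\chi Lv=vL\chi+2AD\chi\cdot Dv+\int\big(\chi(\cdot+y)-\chi\big)\big(v(\cdot+y)-v\big)\,\nu(dy).
$$
Put $s=\min\{1,2\alpha/3\}$. The $H^\gamma_p$ norm of the integrand is at most $N(1\wedge|y|)^{1+s}\|v\|_{H^{\gamma+s}_p}$. This is $\nu$-integrable by Lemma \ref{lem A1}, because $s=1$ or $1+s\ge\alpha+1/2$. The term with $A$ occurs only if $\alpha=2$, and then $s=1$.

$(iii)$ Let $\mathsf p(t,s,\cdot)$ be the density of $-Z^t_{t-s}$. Duhamel's formula gives
$$v(t)=\int_{-\infty}^te^{s-t}\,\mathsf p(t,s,\cdot)*F(s)\,ds.$$
Thus $\|v\|_{L_p}\le\|F\|_{L_p}$. The map $F\mapsto\Delta^{\alpha/2}v$ has the kernel $k(t,s,\cdot)=1_{t>s}\,e^{s-t}\Delta^{\alpha/2}\mathsf p(t,s,\cdot)$. It is bounded on $L_2(\bR^{d+1})$ by Plancherel's theorem, \eqref{A} and Young's inequality. With $h=t-s$, Lemma \ref{lem A1} gives
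\begin{gather*}
\int(1+h^{-1/\alpha}|x|)^{\alpha/2}|k|\,dx\le Nh^{-1},\qquad\|D_xk\|_{L_1}\le Nh^{-1-1/\alpha},\\
\|\partial_tk\|_{L_1}+\|\partial_sk\|_{L_1}\le Nh^{-2}.
\end{gather*}
Consider a displacement of size $\rho$ in the quasi-distance $|t|^{1/\alpha}+|x|$. The integral in H\"ormander's condition, for $k$ and for its transpose, is then at most
$$
N\int_{\rho^\alpha}^\infty\big(\rho h^{-1-1/\alpha}+\rho^\alpha h^{-2}\big)\,dh+N\int_0^{3\rho^\alpha}(h/\rho^\alpha)^{1/2}\,\frac{dh}h\le N.
$$
The Calder\'on--Zygmund theorem completes the proof.
\end{proof}

\end{document}
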